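# Smoothing, decay and spectrum of non-elliptic quadratic operators from one energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the three theorems of Hitrik and Pravda-Starov on quadratic operators $q^w$ with $\operatorname{Re}q\le 0$. For every linear form $\ell$ that vanishes on the singular space, the energy identity and one commutation relation give
$$\|\ell^w e^{tq^w}u\|^2\le C\big(\|u\|^2-\|e^{tq^w}u\|^2\big).$$
Iterating this inequality gives smoothing, and combining it with the uncertainty principle gives exponential decay. If $q$ is elliptic on the singular space, it also gives compactness of the resolvent. The spectrum is then read off from a triangular matrix.

## 1. Introduction

### 1.1 The theorems

Let $q$ be a complex-valued quadratic form on $\mathbb R^{2n}$ with $\operatorname{Re}q\le0$, and let $q(\cdot\,;\cdot)$ be its polarization. Put $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. We extend both forms bilinearly to $\mathbb C^{2n}$. The Hamilton map $F$ is defined by $q(X;Y)=\sigma(X,FY)$, and it is skew with respect to $\sigma$. The *singular space* is
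$$S=\mathbb R^{2n}\cap\bigcap_{k\ge0}\ker\big[\operatorname{Re}F\,(\operatorname{Im}F)^k\big].$$
We write $S^\sigma$ for its $\sigma$-orthogonal space in $\mathbb R^{2n}$.

Let $Q=q^w(x,D)$, where $D=-i\partial$, with domain $\{u\in L^2:Qu\in L^2\}$. The Schwartz space $\mathscr S$ is a core for $Q$, and $Q$ generates a contraction semigroup $T_t=e^{tQ}$ on $L^2(\mathbb R^n)$ [H, pp. 425–426]. This fact is needed even to state the results. For completeness we prove it in §5.2.

The next three theorems contain Theorems 1.2.1, 1.2.2 and 1.2.3 of [HP], respectively.

**Theorem 1 (smoothing).** *Let $p$ be a polynomial in linear forms that vanish on $S$. Then $p^wT_t$ is bounded on $L^2$ for every $t>0$.*

*In particular, suppose that $S$ is symplectic. Let $(x',\xi')$ be linear symplectic coordinates on $S^\sigma$, regarded as linear forms on $\mathbb R^{2n}=S^\sigma\oplus S$ that vanish on $S$. Then $\big((1+|x'|^2+|\xi'|^2)^N\big)^wT_tu\in L^2$ for all $t>0$, $N\in\mathbb N$ and $u\in L^2$.*

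**Theorem 2 (spectrum).** *Suppose that $q(X)\ne0$ for all $X\in S\setminus\{0\}$. Put*
$$\Gamma=\{z:\operatorname{Re}z<0\}\cup\big(\overline{q(S)}\setminus\{0\}\big),$$
*where the bar denotes closure. Then $Q$ has compact resolvent, so its spectrum consists of eigenvalues of finite algebraic multiplicity, and*
$$\operatorname{Spec}Q=\Big\{\sum_{\lambda\in\operatorname{Spec}F,\ -i\lambda\in\Gamma}(r_\lambda+2k_\lambda)(-i\lambda)\ :\ k_\lambda\in\mathbb N\Big\}.$$
*Here $r_\lambda$ is the algebraic multiplicity of $\lambda$ as an eigenvalue of $F$, and $\mathbb N=\{0,1,\dots\}$.*

**Theorem 3 (decay).** *If $S^\sigma\not\subset S$, then $\|T_t\|<1$ for every $t>0$. If $S$ is symplectic, the following are equivalent:*

- *(i) $\|T_t\|\le Ce^{-at}$ for some $C,a>0$ and all $t\ge0$;*
- *(ii) $\operatorname{Re}q\not\equiv0$;*
- *(iii) $S\ne\mathbb R^{2n}$.*

### 1.2 Previous proofs

Sjöstrand [Sj] determined the spectrum in the elliptic case. The proof in [HP] splits off $S$ by a metaplectic transformation and passes to the FBI side. It then studies a Hamilton–Jacobi equation for plurisubharmonic weights, and deforms phase space into the complex domain in order to apply [Sj]. Finally it restores the variables in $S$ by a uniform resolvent estimate.

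Several later proofs of smoothing are known.

- The most elementary one we know is by Hitrik, Pravda-Starov and Viola [HPV1]. For $S=\{0\}$ they construct a time-dependent Lyapunov functional with recursively tuned coefficients. They take the invariance of $\mathscr S$ from Hörmander's Mehler theorem, and they reach symplectic $S$ through the splitting of [HP].
- The same authors give an FBI proof for $S=\{0\}$ in [HPV2].
- For arbitrary $S$, Pravda-Starov, Rodino and Wahlberg [PRW] describe the propagation of Gabor singularities. Alphonse and Bernier [AB] prove Theorem 1 in the generality stated above, using complex Fourier integral operators and the polar decomposition of $T_t$.

The papers [HPV1, HPV2, AB] also obtain precise short-time bounds, which we do not address.

For the spectrum, the simplest route we know is the normal form on a weighted Fock space of Viola [V] and Aleman–Viola [AV], used again recently by Malkov [M]. It treats $S=\{0\}$. For the passage to $S\neq\{0\}$ in Theorem 2 we know only the argument of [HP].

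### 1.3 What is new

Our contribution is the proof. All three theorems are derived from one inequality, Proposition 5, which holds for every $S$.

| Step | Earlier tools | Here |
|---|---|---|
| Invariance of $\mathscr S$ | Mehler formula | a power series |
| Smoothing | FBI weights, Fourier integral operators, or a tuned Lyapunov functional | energy identity and Cauchy–Schwarz |
| Decay | spectrum and spectral mapping theorem | uncertainty principle |
| Eigenvalues | complex deformation and [Sj], or a Fock space normal form | conjugation by one Gaussian |
| $S\ne\{0\}$ | metaplectic splitting and resolvent bounds | no separate case |

We use no integral transform of the operator, no metaplectic operator, no symplectic normal form and no result about elliptic quadratic operators. The method also shows that, for arbitrary $S$, exponential decay holds if and only if $S^\sigma\not\subset S$ (§5.1). We have not found this criterion in the literature.

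Several ingredients have known sources.

- Lemma 4 is the familiar exact Egorov relation (see [H]). We prove it with analytic vectors, following the idea of Nelson [N].
- Proposition 5 is an analogue of the reverse Poincaré inequalities for Kolmogorov diffusions [BGM], and of the link between controllability and smoothing for Ornstein–Uhlenbeck semigroups [DZ]. See [TZ, FG] for related recent uses of controllability.
- The use of a positive Lagrangian plane, and of polynomials times a Gaussian, is Sjöstrand's idea [Sj]; see also [V, Proposition 2.1]. We obtain the plane by a limiting argument familiar from the theory of dissipative operators in indefinite inner product spaces.

All these ingredients are proved below.

## 2. Linear symbols

Put $A=-2iF$. Since $A$ is $\sigma$-skew, $e^{tA}$ preserves $\sigma$. For $Z=(y,\eta)\in\mathbb C^{2n}$, put
$$\ell_Z(X)=\sigma(X,Z),\qquad L_Z=\ell_Z^w=y\cdot D-\eta\cdot x.$$
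The operator $L_Z$ is symmetric on $\mathscr S$ when $Z$ is real. Weyl quantization of polynomials is symmetric ordering, that is, $(\ell_Z^m)^w=L_Z^m$. We have
$$[L_Z,L_{Z'}]=-i\sigma(Z,Z'),\qquad L_ZQ=QL_Z+L_{AZ}.\tag{1}$$
The first identity follows from $[x_j,D_k]=i\delta_{jk}$. The second is linear in $q$, so it suffices to check it for $q=\ell_Y^2$. In that case $FZ=\sigma(Z,Y)Y$ and $[L_Z,L_Y^2]=-2i\sigma(Z,Y)L_Y$, as required.

Write $\operatorname{Re}q=-\sum_{j=1}^d\ell_{Y_j}^2$ with linearly independent real vectors $Y_j$, where possibly $d=0$. Then
$$\operatorname{Re}\langle Qu,u\rangle=-\sum_j\|L_{Y_j}u\|^2,\qquad u\in\mathscr S.\tag{2}$$
For $Z\in\mathbb C^{2n}$ we have $(\operatorname{Re}F)Z=-\sum_j\sigma(Z,Y_j)Y_j$. The number $q(\bar Z;Z)=q(\operatorname{Re}Z)+q(\operatorname{Im}Z)$ has real part $-\sum_j|\sigma(Z,Y_j)|^2$. So the kernel of $\operatorname{Re}F$ in $\mathbb C^{2n}$ is
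$$K=\{Z:\sigma(Z,Y_j)=0\text{ for all }j\}=\{Z:\operatorname{Re}[q(\bar Z;Z)]=0\}.\tag{3}$$

By definition, the complexification $S_{\mathbb C}$ is the largest subspace of $K$ that is invariant under $\operatorname{Im}F$. On $K$ we have $A=2\operatorname{Im}F$. Therefore
$$S_{\mathbb C}\text{ is the largest $A$-invariant subspace of }K.\tag{4}$$
Let $W=(S^\sigma)_{\mathbb C}$, the $\sigma$-orthogonal space of $S_{\mathbb C}$. It is $A$-invariant because $A$ is $\sigma$-skew. The form $\ell_Z$ vanishes on $S$ exactly when $Z\in W$.

**Lemma 4.** *For $t\ge0$ we have $T_t\mathscr S\subset\mathscr S$, and*
$$L_ZT_tu=T_tL_{e^{tA}Z}\,u\qquad(u\in\mathscr S,\ Z\in\mathbb C^{2n}).\tag{5}$$

*Proof.* Let $\mathcal H_m$ be the span of the Hermite functions of degree at most $m$. The operators $x_j$ and $D_j$ are linear combinations of creation and annihilation operators, so they map $\mathcal H_m$ to $\mathcal H_{m+1}$ with norm $O(\sqrt{m+1})$. Hence there is $c>0$, depending only on $q$, such that
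$$\|Q^ku\|\le c^k(m+2)(m+4)\cdots(m+2k)\,\|u\|,\qquad u\in\mathcal H_m.$$

Let $0\le t<1/(2c)$. By the ratio test, $\sum_k t^kQ^k/k!$ converges absolutely as a series of operators $\mathcal H_m\to L^2$. Its sum is $T_t$, since the $N$th Taylor remainder of $T_tu$ has norm at most $t^N\|Q^Nu\|/N!$.

By (1), $L_ZQ^k=\sum_j\binom kjQ^{k-j}L_{A^jZ}$. Since $L_Z:L^2\to\mathscr S'$ is continuous, for $u\in\mathcal H_m$ we get
$$L_ZT_tu=\sum_{j,l\ge0}\frac{t^l}{l!}\,\frac{t^j}{j!}\,Q^lL_{A^jZ}u=T_tL_{e^{tA}Z}u.$$
The double series converges absolutely in $L^2$, because $L_{A^jZ}u$ lies in $\mathcal H_{m+1}$ and has norm $O(\|A\|^j)$.

The union of the $\mathcal H_m$ is dense in $\mathscr S$, so (5) holds in $\mathscr S'$ for every $u\in\mathscr S$. Applying it repeatedly shows that every $L_{Z_1}\cdots L_{Z_k}T_tu$ lies in $L^2$. Thus $T_tu\in\mathscr S$. The semigroup property extends both conclusions to all $t\ge0$. ∎

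## 3. The basic inequality, smoothing and decay

For $u\in\mathscr S$, differentiate $\|T_su\|^2$ and use (2). This gives the energy identity
$$\|u\|^2-\|T_tu\|^2=2\sum_j\int_0^t\|L_{Y_j}T_su\|^2\,ds.\tag{6}$$

**Proposition 5.** *For $t>0$ and $Z\in W$ there is a constant $C$ such that*
$$\|L_ZT_tu\|^2\le C\big(\|u\|^2-\|T_tu\|^2\big),\qquad u\in\mathscr S.\tag{7}$$

*Proof.* Let $W_t$ be the space of all vectors
$$Z=\sum_j\int_0^tf_j(s)\,e^{-sA}Y_j\,ds,\qquad f_j\in C([0,t];\mathbb C).\tag{8}$$
A vector $Z'$ is $\sigma$-orthogonal to $W_t$ if and only if $\sigma(e^{sA}Z',Y_j)=0$ for all $j$ and all $s\in[0,t]$. By (3), this means that $A^kZ'\in K$ for all $k$. By (4), it means that $Z'\in S_{\mathbb C}$. Hence $W_t=W$.

Write the given $Z$ in the form (8). By (5), $L_{e^{-sA}Y_j}T_tu=T_sL_{Y_j}T_{t-s}u$. Therefore
$$L_ZT_tu=\sum_j\int_0^tf_j(s)\,T_sL_{Y_j}T_{t-s}u\,ds.$$
Since $\|T_s\|\le1$, the Cauchy–Schwarz inequality and (6) give (7), with $C=\frac12\sum_j\int_0^t|f_j|^2\,ds$. ∎

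**Proof of Theorem 1.** Let $Z_1,\dots,Z_m\in W$, and put $Z_k'=e^{tA/2}Z_k\in W$. By (5), on $\mathscr S$ we have
$$L_{Z_1}\cdots L_{Z_m}T_t=\big(L_{Z_1}T_{t/2}\big)\big(L_{Z_2'}\cdots L_{Z_m'}T_{t/2}\big).$$
By (7) and induction on $m$, this operator is bounded for the $L^2$ norm. The bound extends from $\mathscr S$ to $L^2$, since the left side is continuous from $L^2$ to $\mathscr S'$.

By polarization, $p$ is a linear combination of powers $\ell_Z^m$ with $Z\in W$ and $m\geq 0$. So $p^wT_t$ is a linear combination of the bounded operators $L_Z^mT_t$. ∎

**Proof of Theorem 3.** Suppose $S^\sigma\not\subset S=(S^\sigma)^\sigma$. Then there are $X,Y\in S^\sigma$ with $\sigma(X,Y)=1$. By (1), for $v\in\mathscr S$,
$$\|v\|^2=|\langle[L_X,L_Y]v,v\rangle|\le\|L_Xv\|^2+\|L_Yv\|^2.$$
Taking $v=T_tu$ and using (7), we get $\|T_tu\|^2\le C(\|u\|^2-\|T_tu\|^2)$. Thus
$$\|T_t\|^2\le \frac{C}{1+C}<1.$$
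By the semigroup property, (i) follows.

Now let $S$ be symplectic, so that $S\cap S^\sigma=\{0\}$. If (iii) holds, then $S^\sigma\ne\{0\}$, so $S^\sigma\not\subset S$ and (i) holds. If (ii) fails, then $T_t$ is an isometry by (6), so (i) implies (ii). Finally, $\operatorname{Re}q$ vanishes on $S$, so (ii) implies (iii). ∎

## 4. The spectrum

In this section we assume that $q\ne0$ on $S\setminus\{0\}$. On $S$ we have $q=i\operatorname{Im}q$, and a real quadratic form without nontrivial zeros is definite. So we can fix $\varepsilon=\pm1$ such that $\varepsilon\operatorname{Im}q>0$ on $S\setminus\{0\}$. It follows that
$$Z\in S_{\mathbb C}\setminus\{0\}\quad\Longrightarrow\quad q(\bar Z;Z)\in i\varepsilon(0,\infty)\subset\Gamma.\tag{9}$$
The cone $\Gamma$ is the open left half-plane, together with the ray $i\varepsilon(0,\infty)$ if $S\ne\{0\}$. In particular, $\Gamma\cap(-\Gamma)=\emptyset$.

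**Lemma 6.** *The resolvent $R=(1-Q)^{-1}$ is compact.*

*Proof.* Let $(X_k)$ be a basis of $S^\sigma$. The form $\rho=\sum_k\ell_{X_k}^2$ is positive outside $S$. In particular it is positive on the compact set $\{|X|=1,\ \varepsilon\operatorname{Im}q(X)\le0\}$. Hence $\varepsilon\operatorname{Im}q+b\rho$ is positive definite for large $b$, and so it dominates a positive multiple of $|x|^2+|\xi|^2$.

A nonnegative quadratic form is a sum of squares of real linear forms, so its quantization is nonnegative. Therefore
$$\|xv\|^2+\|Dv\|^2\le C\Big(|\langle Qv,v\rangle|+\sum_k\|L_{X_k}v\|^2\Big),\qquad v\in\mathscr S.$$
Take $v=T_tu$ with $u\in\mathscr S$ and $t>0$. By (7) and $QT_tu=T_tQu$, the right side is at most $C_t(\|u\|+\|Qu\|)^2$.

A set on which $\|xv\|^2+\|Dv\|^2$ is bounded is relatively compact in $L^2$, as the Hermite expansion shows. Since $\mathscr S$ is a core, $T_tR$ is compact. Finally,
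$$\|T_tR-R\|\le t\|QR\|\longrightarrow0\qquad(t\to0),$$
so $R$ is compact. ∎

**Lemma 7.** *There is a complex symmetric $n\times n$ matrix $B$ with $\operatorname{Im}B>0$ whose graph $\Lambda=\{(y,By):y\in\mathbb C^n\}$ is $A$-invariant. Counted with algebraic multiplicity, the eigenvalues of $A|_\Lambda$ are exactly the eigenvalues of $A$ that lie in $\Gamma$.*

*Proof.* The Hermitian form $h(Z,Z')=i\sigma(\bar Z,Z')$ satisfies
$$h(Z,AZ)=2q(\bar Z;Z).\tag{10}$$

*Step 1: there is an $A$-invariant Lagrangian plane $\Lambda\subset\mathbb C^{2n}$ on which $h\ge0$.* For $\delta>0$, let $A_\delta$ be the matrix $A$ associated with $q(X)-\delta|X|^2$. By (10), along $Z_t=e^{tA_\delta}Z$ we have
$$\frac{d}{dt}h(Z_t,Z_t)\le-4\delta|Z_t|^2.$$
So $A_\delta$ has no eigenvalue in $i\mathbb R$, since $h(Z_t,Z_t)$ would be constant for a corresponding eigenvector. Thus $\mathbb C^{2n}$ is the direct sum of the stable space $\Lambda_\delta$, where $Z_t\to0$ as $t\to+\infty$, and the unstable space, where $Z_t\to0$ as $t\to-\infty$.

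The flow preserves $\sigma$, so both spaces are isotropic. Their dimensions add up to $2n$, so both are Lagrangian. On $\Lambda_\delta$ we have $h(Z,Z)\ge\lim_{t\to+\infty}h(Z_t,Z_t)=0$. Take for $\Lambda$ any limit point of $\Lambda_\delta$, as $\delta\to0$, in the compact Grassmannian of $n$-planes.

*Step 2: $h$ is positive definite on $\Lambda$.* Let $E=\Lambda\cap\bar\Lambda$. For $Z\in E$, both $\bar Z$ and $FZ$ lie in $\Lambda$, so
$$q(\bar Z;Z)=\sigma(\bar Z,FZ)=0.$$
Hence $E\subset K$ by (3). On $K$ the matrix $A$ agrees with the real matrix $2\operatorname{Im}F$. So for $Z\in E$ we have $\overline{AZ}=A\bar Z\in\Lambda$, and $E$ is $A$-invariant. By (4), $E\subset S_{\mathbb C}$, and then (9) forces $E=\{0\}$.

Now let $Z\in\Lambda$ satisfy $h(Z,Z)=0$. The Cauchy–Schwarz inequality for $h|_\Lambda$ gives $\sigma(\bar Z,\Lambda)=0$. Since $\Lambda$ is Lagrangian, $\bar Z\in\Lambda$. So $Z\in E$, and $Z=0$.

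*Step 3: $\Lambda$ is a graph.* The form $h$ vanishes on the vectors $(0,\eta)$. By Step 2, $\Lambda$ is therefore the graph of a matrix $B$. This matrix is symmetric because $\Lambda$ is Lagrangian. For $Z=(y,By)$ we have $h(Z,Z)=2\bar y\cdot(\operatorname{Im}B)y$, so $\operatorname{Im}B>0$.

*Step 4: the eigenvalues.* Let $AZ=\alpha Z$ with $0\ne Z\in\Lambda$. By (10),
$$\alpha=\frac{2q(\bar Z;Z)}{h(Z,Z)},$$
so $\operatorname{Re}\alpha\le0$. If $\operatorname{Re}\alpha=0$, then $Z\in K$ by (3), hence $Z\in S_{\mathbb C}$ by (4), and $\alpha\in\Gamma$ by (9). So all eigenvalues of $A|_\Lambda$ lie in $\Gamma$.

The form $\sigma$ identifies $\mathbb C^{2n}/\Lambda$ with the dual of $\Lambda$, and $A$ acts there as minus the transpose of $A|_\Lambda$. So the other $n$ eigenvalues of $A$ lie in $-\Gamma$, which is disjoint from $\Gamma$. ∎

**Proof of Theorem 2.** Define the matrix $M$ by $A(y,By)=(My,BMy)$, and let $\alpha_1,\dots,\alpha_n$ be its eigenvalues. By Lemma 7, these are the numbers $-2i\lambda$ with $\lambda\in\operatorname{Spec}F$ and $-i\lambda\in\Gamma$, each repeated $r_\lambda$ times. So we must show that $\operatorname{Spec}Q$ consists of the numbers
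$$\mu_k=\sum_{j=1}^n\big(k_j+\tfrac12\big)\alpha_j,\qquad k\in\mathbb N^n.$$

Let $g(x)=e^{ix\cdot Bx/2}\in\mathscr S$. Since $g^{-1}Dg=D+Bx$, the operator $g^{-1}Qg$ has Weyl symbol $q(x,\xi+Bx)$. Indeed, this is clear when $q$ is the square of a linear form, and it follows in general by linearity.

The form $q$ vanishes on the $F$-invariant Lagrangian plane $\Lambda$, and $2F=iA$. Hence
$$q(x,\xi+Bx)=2\sigma\big((0,\xi),F(x,Bx)\big)+q(0,\xi)=i\,\xi\cdot Mx+q(0,\xi),$$
and so
$$g^{-1}Qg=Mx\cdot\partial+\tfrac12\operatorname{tr}M+q(0,D).\tag{11}$$

The derivation $Mx\cdot\partial$ acts on linear forms by the transpose of $M$. Choose a basis $z_1,\dots,z_n$ of complex linear forms in $x$ such that
$$(Mx\cdot\partial)z_j\in\alpha_jz_j+\operatorname{span}(z_1,\dots,z_{j-1}).$$
Order the monomials $z^k$ first by degree and then by $\sum_j jk_j$, breaking ties arbitrarily. The term $q(0,D)$ lowers the degree. So on the polynomials of degree at most $m$, the operator (11) is triangular, with diagonal entries $\mu_k$, $|k|\le m$.

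Let $\mathcal P$ be the space of all polynomials. Triangularity has two consequences:

- every $\mu_k$ is an eigenvalue of $Q$, with an eigenfunction in $\mathcal Pg\subset\mathscr S$;
- if $\mu$ is none of the $\mu_k$, then $(\mu-Q)(\mathcal Pg)=\mathcal Pg$.

The space $\mathcal Pg$ is dense in $L^2$. Indeed, if $f\perp\mathcal Pg$, then the Fourier transform of $\bar fg$ is entire and all its derivatives vanish at $0$, so $f=0$.

Thus, if $\mu$ is none of the $\mu_k$, the operator $(\mu-Q)R=1+(\mu-1)R$ has dense range. By Lemma 6 and the Fredholm alternative it is invertible. Hence $\mu\notin\operatorname{Spec}Q$. ∎

This completes the proof of the three theorems.

## 5. Complements

### 5.1 The decay criterion is sharp

**Proposition 8.** *If $S^\sigma\subset S$, then $\|T_t\|=1$ for all $t\ge0$. Consequently, for arbitrary $S$, the norm $\|T_t\|$ decays exponentially if and only if $S^\sigma\not\subset S$.*

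*Proof.* The space $S^\sigma$ is isotropic. So we can write $\mathbb R^{2n}=V_-\oplus V_+$ with $V_\pm$ Lagrangian and $S^\sigma\subset V_-$. The map $\tilde A$ equal to $\pm1$ on $V_\pm$ is $\sigma$-skew. It is the matrix $A$ associated with the purely imaginary form $\tilde q(X)=\frac i2\sigma(X,\tilde AX)$.

Fix a unit vector $u\in\mathscr S$, and put $u_\tau=e^{\tau\tilde q^w}u$. Applying (5) and (6) to $\tilde q$, we get $\|u_\tau\|=1$ and $\|L_Zu_\tau\|=e^{-\tau}\|L_Zu\|$ for $Z\in W$.

By (3) and (4), $Y_j\in W$, and hence $e^{sA}Y_j\in W$. Applying (5) and (6) to $q$ now gives
$$1-\|T_tu_\tau\|^2=2\sum_j\int_0^t\|T_sL_{e^{sA}Y_j}u_\tau\|^2\,ds\le C_te^{-2\tau}.$$
Letting $\tau\to\infty$ gives $\|T_t\|=1$. The last assertion follows from Theorem 3. ∎

This explains the example $q=-x^2$ of [HP], for which $S^\sigma=S$.

### 5.2 Existence of the semigroup

We prove the standard fact quoted in §1.1. Let $P_m$ be the orthogonal projection onto $\mathcal H_m$, and put $J_N=\frac1N\sum_{m=N}^{2N-1}P_m$. The operator $J_N$ multiplies Hermite functions of degree $m$ by a factor that equals $1$ for $m\le N$, equals $0$ for $m\ge2N$, and is $1/N$-Lipschitz in $m$.

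The operator $Q$ is a sum of three terms that shift the degree by $-2$, $0$ and $2$, each with norm $O(m+1)$ in degree $m$. So $[Q,J_N]$ is bounded uniformly in $N$, and it vanishes on $\mathcal H_{N-2}$. Hence it tends to $0$ strongly. For $u$ in the domain of $Q$, we get
$$J_Nu\to u,\qquad QJ_Nu=J_NQu+[Q,J_N]u\to Qu.$$
Thus $\mathscr S$ is a core for $Q$.

It follows that $Q^*$ is the maximal realization of $\bar q^w$, and the same argument shows that $\mathscr S$ is a core for $Q^*$. By (2), both $Q$ and $Q^*$ are dissipative. By the Lumer–Phillips theorem, a closed, densely defined operator with this property generates a contraction semigroup.
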